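\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\symb}{\mathrm{symb}}
\newcommand{\fsl}{\mathfrak{sl}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\title{Counting the energy levels of two-body Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a two-body Hamiltonian which acts nontrivially on $n$ qubits we show that it has at least $(n+19)/20$ distinct eigenvalues, whatever its interaction graph and coupling constants. This is optimal up to a constant factor, and a linear bound also holds for sites of any fixed dimension. The proof rests on a sharp covering theorem for matrices with vanishing hafnians. We also give some consequences for quantum Boolean functions and for permanents.
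\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian on $n$ qubits can have as many as $2^n$ energy levels, and symmetry can reduce this number enormously. The uniform field $\sum_i Z_i$ has $n+1$ levels. The Heisenberg model on the complete graph has $\lfloor n/2\rfloor+1$. It is natural to ask how much further one can go when every term of the Hamiltonian involves at most two sites.

For Hamiltonians which are diagonal and have two levels this is a question about Boolean functions. Nisan and Szegedy \cite{NS} proved that a Boolean function of degree $d$ depends on at most $d2^{d-1}$ variables, and Chiarelli, Hatami and Saks \cite{CHS} improved the bound to $O(2^d)$. Montanaro and Osborne \cite{MO} asked for an analogous theorem for operators. They also pointed out an obstacle. The nonzero Fourier coefficients of a Boolean function of bounded degree are bounded away from zero, whereas a two-body Hamiltonian with spectrum $\{\pm1\}$ can contain arbitrarily weak couplings.

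The same obstacle appears for any number of levels. Estimates for the extreme eigenvalues \cite{HM} or for the number of low-energy states \cite{GLMT} are stated in terms of the strengths of the interactions, so they do not detect a site which is coupled very weakly. In the diagonal case, the quadratic Littlewood--Offord theorem of Kwan and Sauermann \cite{KS} does not depend on these strengths. It gives at least a constant times $\sqrt m$ levels, where $m$ is the least number of variables one has to fix to make the function constant. For general two-body Hamiltonians we have found in the literature no lower bound on the number of levels which grows with $n$.

The main result of this paper (Theorem \ref{thm:main}) determines the order of growth: the least possible number of levels is linear in $n$. No assumption is made on the couplings. The minimal polynomial of the Hamiltonian forces its leading terms to be nilpotent in an algebra whose generators square to zero. An $\fsl_2$ commutator relation in that algebra then bounds the number of sites which these terms can involve.

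We also prove a statement about hafnians (Theorem \ref{thm:quadric}), which is used twice in the argument and whose constant is sharp. For qubit Hamiltonians with two levels we obtain the exact answer (Theorem \ref{thm:two}). Some applications are collected at the end (Section \ref{sec:apps}).

Two things are not achieved here. We do not find the best constant in Theorem \ref{thm:main}, and our proof does not apply to interactions among three or more sites.

\medskip

The rest of the introduction gives the two definitions needed to state these results.

\subsection{Two-body Hamiltonians}

Fix $q\ge 2$ and let $V=\C^q$. The elements of $[n]=\{1,\dots,n\}$ are called sites. Since $\End(V)=\C\,\Id\oplus\fsl(V)$, any operator $H$ on $V^{\otimes n}$ can be written uniquely as
\begin{equation}\label{eq:decomp}
H=\sum_{a\subseteq[n]}H_a,\qquad H_a\in\bigotimes_{i\in a}\fsl(V),
\end{equation}
where $H_a$ acts as the identity on the sites outside $a$. If $H$ is Hermitian then so is each $H_a$.

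\begin{defn}
An operator $H$ is \emph{two-body} if $H_a=0$ whenever $|a|>2$. A \emph{two-body Hamiltonian} is a Hermitian two-body operator. We use the following terms.
\begin{itemize}
\item The \emph{levels} of $H$ are its distinct eigenvalues.
\item A site $i$ is \emph{active} if $H_a\neq0$ for some $a$ containing $i$. Equivalently, $H$ does not have the form $\Id\otimes H'$ with $\Id$ acting on site $i$.
\item The \emph{interaction graph} has vertex set $[n]$, and $\{i,j\}$ is an edge if $H_{\{i,j\}}\neq0$.
\end{itemize}
\end{defn}

When $q=2$ we call the sites qubits and write $X_i,Y_i,Z_i$ for the Pauli matrices on site $i$. A \emph{vertex cover} of a graph is a set of vertices which meets every edge.

\subsection{The square-free algebra $A_E$}

\begin{defn}
For a finite set $E$ let
\[
A_E=\C[x_i : i\in E]/(x_i^2 : i\in E).
\]
This commutative graded algebra has a basis of monomials $x^B=\prod_{i\in B}x_i$ with $B\subseteq E$. A \emph{quadric} is an element $f=\sum_{i<j}a_{ij}x_ix_j$ of degree two. Its \emph{graph} has vertex set $E$ and an edge $\{i,j\}$ whenever $a_{ij}\neq0$.
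\end{defn}

\begin{rem}\hfill
\begin{enumerate}
\item If $|B|=2k$ then the coefficient of $x^B$ in $f^k/k!$ is the hafnian of the symmetric matrix $(a_{ij})_{i,j\in B}$. Thus $f^{k+1}=0$ means that all principal hafnians of size $2k+2$ vanish.
\item The algebra $A_E$ is the set algebra studied by Pouzet \cite{Pou}. He proved that if two nonzero homogeneous elements have product zero, then their monomials can all be met by a set whose size is bounded in terms of the two degrees. His bound is exact when one factor is linear, and otherwise comes from Ramsey's theorem. Theorem \ref{thm:quadric} gives the exact bound for a nilpotent quadric.
\end{enumerate}
\end{rem}

\subsection{Main results}

\begin{thm}\label{thm:main}
A two-body Hamiltonian with $r$ levels, on sites of dimension $q$, has at most
\[
4(q^2+q-1)(r-1)+1
\]
active sites. In particular, the least number $L(n)$ of levels of a two-body Hamiltonian with $n$ active qubits satisfies
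\[
\frac{n+19}{20}\;\le\; L(n)\;\le\;\Big\lceil \frac n4\Big\rceil+1 .
\]
\end{thm}

\begin{thm}\label{thm:quadric}
If $f\in A_E$ is a quadric with $f^{k+1}=0$, then the graph of $f$ has a vertex cover with at most $4k$ elements. The bound is attained for every $k$.
\end{thm}

\begin{thm}\label{thm:two}
A two-body Hamiltonian on qubits with two levels has at most four active sites, and four is attained.
\end{thm}

\section{The symbol of an operator}\label{sec:symbol}

Covering the monomials of top degree by a small set is a familiar step in the study of Boolean functions, see \cite{CHS}. In this section we set up a notion of top degree for operators which is compatible with products.

\subsection{Some conventions}

Fix a partition $[n]=T\sqcup O$. For an operator $H$ and a subset $a\subseteq O$ put
\[
H^O_a=\sum_{b\,:\,b\cap O=a}H_b\;\in\;\End(V^{\otimes T})\otimes\bigotimes_{i\in a}\fsl(V).
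\]
We say that $H$ has \emph{$O$-degree at most $m$} if $H^O_a=0$ for all $|a|>m$. When $T$ is empty, $V^{\otimes T}=\C$.

For each $i\in O$ choose a traceless Hermitian matrix $\Phi_i$, and let $\varphi_i:\fsl(V)\to\C$ be the functional $M\mapsto\tr(\Phi_iM)$. It is real on Hermitian matrices. For $a\subseteq O$ write $\varphi_a=\bigotimes_{i\in a}\varphi_i$.

\subsection{Symbols}

If $H$ has $O$-degree at most $m$ we define
\[
\symb_m(H)=\sum_{a\subseteq O,\ |a|=m}(\Id\otimes\varphi_a)(H^O_a)\;x^a\;\in\;\End(V^{\otimes T})\otimes A_O .
\]
If $H$ is Hermitian then each coefficient of $\symb_m(H)$ is Hermitian.

\begin{lem}\label{lem:mult}
Suppose $H$ and $K$ have $O$-degree at most $m$ and $m'$ respectively. Then $HK$ has $O$-degree at most $m+m'$ and
\[
\symb_{m+m'}(HK)=\symb_m(H)\,\symb_{m'}(K).
\]
\end{lem}

\begin{proof}
The product $H^O_aK^O_{a'}$ acts as the identity on $O\setminus(a\cup a')$, so it has $O$-degree at most $|a\cup a'|$. It can therefore contribute to $\symb_{m+m'}$ only if $|a|=m$, $|a'|=m'$ and $a\cap a'=\emptyset$. In that case it lies in the summand indexed by $a\cup a'$, and its image under $\Id\otimes\varphi_{a\cup a'}$ is the product of the images of $H_a^O$ and $K^O_{a'}$. Since $x^ax^{a'}=0$ when $a\cap a'\ne\emptyset$, the result follows.
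\end{proof}

\begin{prop}\label{prop:nil}
Suppose $H$ has $O$-degree at most $m$, where $m\ge1$, and that its minimal polynomial has degree $r$. Then $\symb_m(H)^r=0$. Moreover, the matrices $\Phi_i$ can be chosen so that, for $|a|=m$, the coefficient of $x^a$ in $\symb_m(H)$ is nonzero whenever $H^O_a\neq0$.
\end{prop}

\begin{proof}
The operator $H^r$ is a linear combination of $\Id,H,\dots,H^{r-1}$. These have $O$-degree at most $m(r-1)<mr$. Hence $\symb_m(H)^r=\symb_{mr}(H^r)=0$ by Lemma \ref{lem:mult}.

As $\Phi_i$ varies, the functionals $\varphi_i$ span the dual of $\fsl(V)$. So if $H^O_a\ne0$, then $(\Id\otimes\varphi_a)(H^O_a)$ is a nonzero polynomial function on the real vector space of all tuples $(\Phi_i)$. Finitely many such functions have a common point where none of them vanishes.
\end{proof}

From now on the $\Phi_i$ are always chosen as in Proposition \ref{prop:nil}. Recall that the minimal polynomial of a Hamiltonian with $r$ levels has degree $r$.

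\subsection{Examples}\label{sec:examples}

Each of the operators
\begin{equation}\label{eq:gadgets}
Z_1,\qquad X_1Z_2,\qquad \tfrac{1}{\sqrt2}(X_1Z_2+Y_1Z_3),\qquad \tfrac1{\sqrt3}(X_1Z_2+Y_1Z_3+Z_1Z_4)
\end{equation}
has spectrum $\{\pm1\}$, because its terms anticommute. They have $1$, $2$, $3$ and $4$ active qubits. A sum of $m$ such operators on disjoint sets of qubits has the $m+1$ levels $-m,-m+2,\dots,m$. This proves the upper bound $L(n)\le\lceil n/4\rceil+1$ in Theorem \ref{thm:main}.

For general $q$, split the space of one site orthogonally into $\lfloor q/2\rfloor$ planes and, if $q$ is odd, one line. On each plane use the last operator in \eqref{eq:gadgets}, with non-scalar Hermitian involutions on three new sites in place of $Z_2,Z_3,Z_4$. On the line use such an involution on one more site. The sum squares to the identity and has $\lfloor 3q/2\rfloor+1$ active sites. Adding $r-1$ disjoint copies gives $r$ levels and $(\lfloor 3q/2\rfloor+1)(r-1)$ active sites. So the dependence on $r$ in Theorem \ref{thm:main} is optimal for every $q$.

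\begin{rem}\hfill
\begin{enumerate}
\item The Hermitian condition cannot be replaced by diagonalizability. The two-body operator $Z_1+(X_1+\sqrt{-1}\,Y_1)(Z_2+\dots+Z_n)$ squares to the identity and has $n$ active qubits.
\item There is no analogue for fermions. If $\gamma_1,\dots,\gamma_{2n}$ are Majorana operators and $a,b\in\R^{2n}$ are orthonormal, then $\sqrt{-1}\,(\sum_j a_j\gamma_j)(\sum_j b_j\gamma_j)$ has two levels.
\end{enumerate}
\end{rem}

\section{Formal structures in the square-free algebra}\label{sec:formal}

The aim of this section is Theorem \ref{thm:quadric}. We first study elements killed by a linear form, and then show that a nilpotent quadric provides many such linear forms.

\subsection{The commutator relation and its consequences}

The \emph{support} of a linear form $\ell=\sum_i c_ix_i$ is the set of $i$ with $c_i\neq0$. The next lemma is a version of the theorem of Gottlieb \cite{Got} and Kantor \cite{Kan} on inclusion matrices. A weighted form of that theorem is also used in \cite{Pou}. We include the usual $\fsl_2$ proof (compare \cite{Pro}).

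\begin{lem}\label{lem:lef}
Let $\ell\in A_E$ be a linear form with support $S$ and suppose $\ell g=0$. If $x^B$ occurs in $g$ then $|B\cap S|\ge|S|/2$.
\end{lem}

\begin{proof}
Rescaling the variables we may assume $\ell=\sum_{i\in S}x_i$. Give $A_E$ the inner product for which the monomials are orthonormal. Let $U$ be multiplication by $\ell$. Its adjoint is $U^*x^B=\sum_{i\in B\cap S}x^{B\setminus\{i\}}$, and a direct computation gives
\[
(U^*U-UU^*)\,x^B=\big(|S|-2|B\cap S|\big)\,x^B .
\]
Let $g_j$ be the part of $g$ supported on monomials with $|B\cap S|=j$. Since $U$ raises $j$ by one we have $Ug_j=0$ for each $j$. Therefore
\[
0=\|Ug_j\|^2=\|U^*g_j\|^2+(|S|-2j)\,\|g_j\|^2,
\]
which forces $g_j=0$ for $2j<|S|$.
\end{proof}

\subsection{Nilpotent quadrics}

A set of vertices is \emph{independent} if it contains no edge.

\begin{lem}\label{lem:nbr}
Let $f\in A_E$ be a quadric with $f^{k+1}=0$ and suppose $x^B$ occurs in $f^k$. Let $W\subseteq E\setminus B$ be independent in the graph of $f$, and let $S$ be the set of vertices with a neighbor in $W$. Then $|S\setminus B|\le|S\cap B|$.
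\end{lem}

\begin{proof}
Since $W$ is independent we can write
\[
f=f_0+\sum_{v\in W}x_v\ell_v,
\]
where $f_0$ is a quadric and the $\ell_v$ are linear forms, all in $A_{E\setminus W}$. View $f^{k+1}$ as a polynomial in the variables indexed by $W$, with coefficients in $A_{E\setminus W}$. The coefficient of $x_v$ is $(k+1)\ell_vf_0^k$. Hence $\ell_vf_0^k=0$ for all $v\in W$.

A generic linear combination $\ell$ of the $\ell_v$ has support $S$ and satisfies $\ell f_0^k=0$. The element $f_0^k$ is obtained from $f^k$ by setting $x_v=0$ for $v\in W$. Since $B\cap W=\emptyset$ it still contains $x^B$. By Lemma \ref{lem:lef} at least half of $S$ lies in $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadric}]
Decreasing $k$ if necessary we may assume $f^k\neq0$. Choose a monomial $x^B$ of $f^k$, so that $|B|=2k$. Let $W$ be maximal among the independent subsets of $E\setminus B$, and let $S$ be as in Lemma \ref{lem:nbr}. By maximality every vertex outside $B\cup W$ lies in $S$. So the vertex cover $E\setminus W$ equals $B\cup S$, and
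\[
|B\cup S|=|B|+|S\setminus B|\le|B|+|S\cap B|\le4k .
\]

To see that the bound is attained let $\omega$ be a primitive cube root of unity and put
\[
p=\sum_{i\in\Z/5}\big(x_ix_{i+1}+\omega\,x_ix_{i+2}\big).
\]
Every four-element subset of $\Z/5$ is a rotation of $\{1,2,3,4\}$. The three pairings of this set contribute $1$, $\omega^2$ and $\omega$ to its hafnian, so $p^2=0$. The sum $f$ of $k$ copies of $p$ in disjoint variables therefore satisfies $f^{k+1}=0$. Its graph consists of $k$ disjoint complete graphs on five vertices, and each of these needs four vertices to be covered.
\end{proof}

\subsection{Covering the interaction graph}

The following consequence does not use the Hermitian condition and does not depend on $q$.

\begin{cor}\label{cor:cover}
If the minimal polynomial of a two-body operator $H$ has degree $r$, then the interaction graph of $H$ has a vertex cover with at most $4(r-1)$ elements.
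\end{cor}

\begin{proof}
Take $O=[n]$. By Proposition \ref{prop:nil}, $f=\symb_2(H)$ is a quadric with $f^r=0$ whose graph is the interaction graph. Now apply Theorem \ref{thm:quadric}.
\end{proof}

\section{Proof of the bound outside a vertex cover}\label{sec:outside}

Fix a two-body Hamiltonian $H$ with $r$ levels and a vertex cover $T$ of its interaction graph, and let $O=[n]\setminus T$. In this section we bound the number of active sites in $O$.

Since $O$ contains no edge, $H$ has $O$-degree at most one. Its symbol has the form
\begin{equation}\label{eq:F}
F=\symb_1(H)=\sum_{i\in O}\Gamma_i\,x_i,\qquad \Gamma_i=c_i\,\Id+\sum_{u\in T}\Gamma_{iu},
\end{equation}
where $c_i\in\R$ and $\Gamma_{iu}$ is a traceless Hermitian matrix acting on the site $u$. By Proposition \ref{prop:nil} we have $F^r=0$, and $\Gamma_i\neq0$ for every active $i\in O$. We write
\[
F=c+\sum_{u\in T}F_u,\qquad c=\sum_{i\in O}c_ix_i\in A_O,\qquad F_u=\sum_{i\in O}\Gamma_{iu}x_i\in\End(V)\otimes A_O .
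\]

The plan is to turn the matrix identity $F^r=0$ into the nilpotency of a scalar quadric. Taking the trace over all of $V^{\otimes T}$ at once would cost a factor which is exponential in $|T|$. We avoid this by treating the sites of $T$ separately.

\subsection{Preliminary results}

The first lemma is a special case of the Schwartz--Zippel lemma with multiplicities \cite{DKSS}. It has a short direct proof.

\begin{lem}\label{lem:sz}
If a nonzero polynomial $P\in\C[t_1,\dots,t_m]$ vanishes to order at least $r$ at every point of $\{\pm1\}^m$, then $\deg P\ge2r$.
\end{lem}

\begin{proof}
Write $P=\sum_\alpha P_\alpha\prod_u(t_u^2-1)^{\alpha_u}$, where each $P_\alpha$ has degree at most one in each variable. The terms of top degree in different summands involve different monomials, so $\deg P\ge2|\alpha|$ whenever $P_\alpha\ne0$.

Choose $\alpha$ with $P_\alpha\neq0$ and $|\alpha|$ minimal, and choose $\varepsilon\in\{\pm1\}^m$ with $P_\alpha(\varepsilon)\ne0$. The functions $t_u^2-1$ are local coordinates at $\varepsilon$. Hence $P$ vanishes at $\varepsilon$ to order exactly $|\alpha|$, and $|\alpha|\ge r$.
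\end{proof}

\begin{lem}\label{lem:cube}
Let $s,\delta_1,\dots,\delta_m$ be elements of a commutative $\C$-algebra $R$ such that
\[
\Big(s+\sum_u\varepsilon_u\delta_u\Big)^r=0\qquad\text{for all }\varepsilon\in\{\pm1\}^m .
\]
Then the ideal $J=(s,\delta_1,\dots,\delta_m)$ satisfies $J^{2r-1}=0$.
\end{lem}

\begin{proof}
Let $\Lambda$ be any linear functional on $R$ and consider the polynomial
\[
P(t)=\Lambda\Big(\big(s+\textstyle\sum_ut_u\delta_u\big)^{2r-1}\Big).
\]
A partial derivative of $P$ of order $j\le r-1$ is the value of $\Lambda$ on a multiple of $(s+\sum_ut_u\delta_u)^{2r-1-j}$. The exponent here is at least $r$, so this derivative vanishes on $\{\pm1\}^m$. Since $\deg P\le 2r-1$, Lemma \ref{lem:sz} gives $P=0$.

The coefficients of $P$ are nonzero multiples of the values of $\Lambda$ on the monomials of degree $2r-1$ in $s,\delta_1,\dots,\delta_m$. As $\Lambda$ was arbitrary, all these monomials vanish.
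\end{proof}

\subsection{Replicas}

We replace each site $u\in T$ by $q$ copies of itself. Let
\[
\mathcal V=\bigotimes_{u\in T}V^{\otimes q},
\]
and for $1\le j\le q$ let $y_{u,j}\in\End(\mathcal V)\otimes A_O$ denote $F_u$ acting on the $j$th copy of $u$. These elements act on different tensor factors and $A_O$ is commutative. So, together with $A_O$, they generate a commutative algebra $R$.

The copy can be chosen independently at each site. For any function $\iota:T\to\{1,\dots,q\}$ the element $c+\sum_uy_{u,\iota(u)}$ is just $F$ acting on the chosen copies. Hence
\begin{equation}\label{eq:replica}
\Big(c+\sum_{u\in T}y_{u,\iota(u)}\Big)^r=0\qquad\text{for all }\iota .
\end{equation}

\begin{lem}\label{lem:ideal}
Let $I\subseteq R$ be the ideal generated by the differences $y_{u,j}-y_{u,j'}$ together with
\[
z=c+\frac1q\sum_{u\in T}\sum_{j=1}^qy_{u,j}.
\]
Then $I^{2(q-1)(r-1)+1}=0$.
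\end{lem}

\begin{proof}
For $2\le j\le q$ put
\[
s_j=c+\frac12\sum_{u\in T}(y_{u,1}+y_{u,j}),\qquad \delta_{u,j}=\frac12(y_{u,1}-y_{u,j}),
\]
and let $I_j$ be the ideal generated by $s_j$ and the $\delta_{u,j}$ with $u\in T$. For any signs $\varepsilon_u$, the element $s_j+\sum_u\varepsilon_u\delta_{u,j}$ is one of those in \eqref{eq:replica}. Thus $I_j^{2r-1}=0$ by Lemma \ref{lem:cube}.

The ideal $I_2+\dots+I_q$ contains all the differences $y_{u,j}-y_{u,j'}$. Modulo these differences $z$ is equal to $s_2$, so $I\subseteq I_2+\dots+I_q$. Finally, a product of $(q-1)(2r-2)+1$ factors, each lying in some $I_j$, has $2r-1$ factors in the same $I_j$ and therefore vanishes.
\end{proof}

\begin{prop}\label{prop:scalar}
For any complex numbers $\lambda_0$ and $\lambda_u$, $u\in T$, the quadric
\[
Q=\lambda_0\,c^2+\sum_{u\in T}\lambda_u\,\tr(F_u^2)\;\in A_O
\]
satisfies $Q^{(q-1)(r-1)+1}=0$.
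\end{prop}

\begin{proof}
Let $\Omega\in\mathcal V$ be the tensor product over $u\in T$ of a nonzero antisymmetric vector in $V^{\otimes q}$. For a $q\times q$ matrix $M$, the sum of its actions on the $q$ factors multiplies an antisymmetric vector by $\tr(M)$. By linearity the same holds for matrices over $A_O$. Applying this to $F_u$ and to $F_u^2$ gives the following equalities in $\mathcal V\otimes A_O$:
\[
\sum_jy_{u,j}\,\Omega=\tr(F_u)\,\Omega=0,\qquad \sum_jy_{u,j}^2\,\Omega=\tr(F_u^2)\,\Omega .
\]
In particular $z\Omega=c\,\Omega$. The element
\[
w_u=\frac1q\sum_{j<j'}(y_{u,j}-y_{u,j'})^2=\sum_jy_{u,j}^2-\frac1q\Big(\sum_jy_{u,j}\Big)^2
\]
lies in $I^2$ and satisfies $w_u\Omega=\tr(F_u^2)\,\Omega$.

So $\widetilde Q=\lambda_0z^2+\sum_u\lambda_uw_u$ lies in $I^2$ and $\widetilde Q\,\Omega=Q\,\Omega$. Since $\widetilde Q$ is $A_O$-linear we get $\widetilde Q^m\Omega=Q^m\Omega$ for all $m$. For $m=(q-1)(r-1)+1$ the left side is zero by Lemma \ref{lem:ideal}. Hence $Q^m=0$.
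\end{proof}

\subsection{Counting the active sites}

It is only now that we use the Hermitian condition.

\begin{prop}\label{prop:outside}
The number of active sites in $O$ is at most
\[
4(q-1)(r-1)+(q^2-1)\,|T|+1 .
\]
\end{prop}

\begin{proof}
For distinct $i,i'\in O$ the coefficient of $x_ix_{i'}$ in $Q$ is
\[
2\Big(\lambda_0\,c_ic_{i'}+\sum_{u\in T}\lambda_u\,\tr(\Gamma_{iu}\Gamma_{i'u})\Big).
\]
Choose the $\lambda$'s generically, so that this coefficient vanishes only if $c_ic_{i'}$ and all the traces $\tr(\Gamma_{iu}\Gamma_{i'u})$ vanish. By Proposition \ref{prop:scalar} and Theorem \ref{thm:quadric}, the graph of $Q$ has a vertex cover $T'\subseteq O$ with $|T'|\le4(q-1)(r-1)$. For distinct $i,i'\in O\setminus T'$ we then have
\[
c_ic_{i'}=0,\qquad \tr(\Gamma_{iu}\Gamma_{i'u})=0\quad\text{for all }u\in T .
\]

The first equation shows that $c_i\neq0$ for at most one $i\in O\setminus T'$. The traceless Hermitian matrices form a real vector space of dimension $q^2-1$, on which the trace form is positive definite. So the second equation shows that, for each $u$, we have $\Gamma_{iu}\neq0$ for at most $q^2-1$ indices $i\in O\setminus T'$. By \eqref{eq:F}, at most $(q^2-1)|T|+1$ of the $\Gamma_i$ with $i\in O\setminus T'$ are nonzero.
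\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:cover} we can take $|T|\le4(r-1)$. By Proposition \ref{prop:outside} the total number of active sites is then at most
\[
4(r-1)+4(q-1)(r-1)+4(q^2-1)(r-1)+1=4(q^2+q-1)(r-1)+1 .
\]
For $q=2$ this reads $n\le20(r-1)+1$, which is the lower bound on $L(n)$. The upper bound was proved in section \ref{sec:examples}.
\end{proof}

\section{Proof of the bound for two levels}\label{sec:two}

For $r=2$ we can describe the interaction graph directly. The quadric $p$ from the proof of Theorem \ref{thm:quadric} shows that the next lemma fails for complex coefficients.

\begin{lem}\label{lem:star}
Let $f$ be a quadric with real coefficients and $f^2=0$. Suppose the graph of $f$ has at least five vertices and none of them is isolated. Then the graph is a star.
\end{lem}

\begin{proof}
Since $f^2=0$, the four endpoints of two disjoint edges always carry a second perfect matching. So any two disjoint edges lie on a cycle of length four.

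Suppose first that all degrees are at most two. If there are two disjoint edges, then their four-cycle is a connected component. A fifth vertex gives an edge in another component, which is impossible. If there are no two disjoint edges, then the graph has at most three vertices, which is also impossible.

So there is a vertex $v$ whose set of neighbors $S$ has at least three elements. Write $f=f_0+x_v\ell$, where $f_0$ and $\ell$ do not involve $x_v$. Then $\ell f_0=0$ and $f_0^2=0$. If $f_0=0$ the graph is a star, so assume $f_0\ne0$.

By Lemma \ref{lem:lef} each edge of $f_0$ has at least $|S|/2>1$ endpoints in $S$. Hence $|S|\le4$ and all vertices lie in $S\cup\{v\}$. This forces $|S|=4$. After relabeling and a real rescaling, $\ell=x_1+x_2+x_3+x_4$. Write $f_0=\sum a_{ij}x_ix_j$. The equation $\ell f_0=0$ says that $a_{ij}+a_{ik}+a_{jk}=0$ for each triple. Adding the equations for the two triples containing a given pair, and subtracting the other two, gives
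\[
a_{12}=a_{34},\qquad a_{13}=a_{24},\qquad a_{14}=a_{23}.
\]
Thus $f_0^2=2(a_{12}^2+a_{13}^2+a_{14}^2)\,x_1x_2x_3x_4\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The last operator in \eqref{eq:gadgets} has four active qubits. Suppose that $H$ has two levels and $n\ge5$ active qubits, and discard the inactive ones.

If the interaction graph had an isolated vertex, then $H$ would have the form $H'\otimes\Id+\Id\otimes H''$ with $H'$ and $H''$ Hermitian and not scalar. It would then have at least three levels. So Lemma \ref{lem:star} applies to the real quadric $\symb_2(H)$, taken with $O=[n]$. The interaction graph is therefore a star, say with center $u$.

Now take $T=\{u\}$ in \eqref{eq:F}. The equation $F^2=0$ says that the $n-1$ nonzero Hermitian $2\times2$ matrices $\Gamma_i$ anticommute in pairs. In particular they are orthogonal for the trace form. If they are all traceless there are at most three of them. Otherwise some $\Gamma_i$ has nonzero trace, and we diagonalize it. Its two eigenvalues have nonzero sum, so every matrix which anticommutes with it is diagonal. In this case there are at most two of them. Both cases contradict $n-1\ge4$.
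\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Quantum Boolean functions and unitaries}

A quantum Boolean function in the sense of \cite{MO} is a Hermitian operator on qubits whose square is the identity. Its degree is the largest $|a|$ with $H_a\neq0$ in \eqref{eq:decomp}. Theorem \ref{thm:two} says that a quantum Boolean function of degree two depends on at most four qubits. Our results also extend to unitary operators.

\begin{cor}
Theorems \ref{thm:main} and \ref{thm:two} hold for all normal two-body operators, and in particular for two-body unitaries.
\end{cor}

\begin{proof}
Write the operator as $H_1+\sqrt{-1}\,H_2$, where $H_1$ and $H_2$ are commuting two-body Hamiltonians. For generic real $t$, the Hamiltonian $H_1+tH_2$ has the same active sites and the same number of levels as the original operator.
\end{proof}

\subsection{Spacing of levels}

A spectrum with many levels must be either wide or finely spaced. Theorem \ref{thm:main} therefore gives the following.

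\begin{cor}
Let $H$ be a two-body Hamiltonian with $n$ active qubits whose distinct eigenvalues differ by at least $\gamma$. Then $\lambda_{\max}(H)-\lambda_{\min}(H)\ge\gamma(n-1)/20$. In particular, if $H$ has integer spectrum then $\|H\|\ge(n-1)/40$.
\end{cor}

\subsection{Quadratic functions on the cube}

For diagonal Hamiltonians, section \ref{sec:outside} can be replaced by an averaging argument which gives a better constant.

\begin{cor}
A function $h:\{\pm1\}^n\to\R$ of degree at most two which takes $r$ values depends on at most $6(r-1)$ variables.
\end{cor}

\begin{proof}
Apply Corollary \ref{cor:cover} to $h(Z_1,\dots,Z_n)$ to obtain a vertex cover $T$ with $|T|\le4(r-1)$. For $\eta\in\{\pm1\}^T$ the restriction of $h$ has the form $b(\eta)+\sum_{i\notin T}c_i(\eta)\xi_i$, where each $c_i$ is an affine function of $\eta$.

An affine function on a cube with $m$ nonzero linear coefficients takes at least $m+1$ values. So for each $\eta$ at most $r-1$ of the numbers $c_i(\eta)$ are nonzero. On the other hand, if $c_i$ is not identically zero then $c_i(\eta)\ne0$ for at least half of all $\eta$. Hence at most $2(r-1)$ of the functions $c_i$ are nonzero.
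\end{proof}

\subsection{Permanents}

The permanental rank of a matrix is the largest size of a square submatrix with nonzero permanent. Yu \cite{Yu} proved that the ordinary rank is at most twice the permanental rank. Over $\C$ the permanental rank also controls the positions of the nonzero entries.

\begin{cor}
The nonzero entries of a complex matrix of permanental rank $k$ can be covered by $k$ rows and $2k$ columns.
\end{cor}

\begin{proof}
Let $E$ be the disjoint union of the rows and the columns of the matrix $M$, and let $f=\sum M_{ij}x_ix_j$, summed over rows $i$ and columns $j$. The coefficients of $f^m/m!$ are the $m\times m$ subpermanents of $M$. So $f^{k+1}=0$, and $f^k$ contains a monomial $x^B$ where $B$ consists of $k$ rows and $k$ columns.

Apply Lemma \ref{lem:nbr} with $W$ the set of rows outside $B$. The nonzero entries in these rows lie in a set $S$ of columns with $|S|\le2|S\cap B|\le2k$.
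\end{proof}

\subsection{The best constant and higher interactions}

Theorem \ref{thm:two} shows that the examples of section \ref{sec:examples} are optimal when $r=2$. We know of no better examples for any $r$.

\begin{conj}
For all $n\ge1$ we have $L(n)=\lceil n/4\rceil+1$.
\end{conj}

We also expect a linear bound when each term involves at most $d$ sites, with a constant depending on $d$ and $q$. Section \ref{sec:symbol} applies to such Hamiltonians without change. However, for $d\ge3$ the coefficients $\Gamma_i$ in \eqref{eq:F} need not be sums of one-site operators. The replicas of section \ref{sec:outside} then fail to commute, and we do not know what should replace Lemma \ref{lem:cube}.

\end{document}
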